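# Differential lattices from trees and affine buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since Stanley introduced differential posets in 1988, the only known differential lattices have been products of Young's lattice and the Fibonacci lattices. We construct others for every r ≥ 2, and infinitely many irreducible ones for every r ≥ 3. We classify the differential lattices whose atoms form an irreducible projective geometry with at least three points. Apart from two lattices for each r, they are q-analogues of Young's lattice built on affine buildings. We also disprove the Miller–Reiner conjecture on Smith forms.

## 1. Introduction

Let P be a graded poset with least element 0 and finite ranks. Let U and D send an element to the sum of its upper and lower covers, respectively. Then P is *r-differential* if DU − UD = rI [S, F].

These posets are the combinatorial models of the Weyl algebra that motivate the work of Grinberg, Roby, Wagner and Yin [GRWY]. Each monomial identity found there is an identity between walk counts in every differential poset. The underlying problem, Problem 1 of [S, §6], is to determine which models exist.

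**Previous results.** Wagner's reflection construction extends every partial r-differential poset to an infinite one [S, §6], so general differential posets are abundant. Differential *lattices* have appeared to be very rigid.

- The known examples are Young's lattice Y, the Fibonacci lattices Z(r), and their products. Here Z(r) is obtained by iterated reflection from one point.
- The only distributive r-differential lattice is Yʳ [S].
- Byrnes [By] proved that Y and Z(1) are the only 1-differential lattices.

To my knowledge, the existence of any other differential lattice has remained open.

Miller and Reiner [MR, Conjecture 1.1] conjectured that on every rank of every differential poset, DU + tI has a Smith form over ℤ[t]. This would determine the ranks of DU in every characteristic. It is known for Z(r) [MR], for Y [CS], and for Yʳ [Sh].

**New results.** Say that a projective geometry has *type (m,q)*, where m, q ≥ 2, if it has rank m (dimension m−1) and every line has q+1 points. It then has [m] = 1+q+⋯+q^{m−1} points. Non-Desarguesian planes are allowed, and q is arbitrary when m = 2.

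A *cone of type (m,q)* is a graded modular lattice B with 0 in which the upper covers of each element form a geometry of type (m,q). An example is the lattice of finite subgroups of (ℚ_p/ℤ_p)^m, with q = p. Define

$$Y[B]=\{(X_1\ge X_2\ge\cdots): X_i\in B,\ X_i=0\text{ for large }i\},$$

ordered componentwise. Replacing B by ℕ^m would give Y^m. A lattice is *irreducible* if it is not a nontrivial direct product.

**Theorem A.**

1. For every r ≥ 2 there is an irreducible r-differential lattice W(r) ≇ Z(r), with rank generating function
$$\prod_{i\ge1}\frac1{(1-rt^{2i-1})(1-t^{2i})}.$$
2. If B is a cone of type (m,q), then Y[B] is an irreducible [m]-differential lattice, with rank generating function
$$\prod_{i\ge1}\prod_{j=0}^{m-1}\frac1{1-q^jt^i}.$$
3. For every r ≥ 3 there are infinitely many nonisomorphic irreducible r-differential lattices.

With Byrnes's theorem, this shows that the known list of r-differential lattices is complete exactly when r = 1.

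**Theorem B.** Let L be an r-differential lattice, r ≥ 3, in which the join of any two distinct atoms lies above a third atom. Then L is isomorphic to Z(r), to W(r), or to Y[B] for a cone B that is unique up to isomorphism. If the atoms form a line, there are exactly three such lattices. Otherwise L ≅ Y[B].

**Theorem C.** There is an 8-differential poset for which DU + tI on rank 3 has no Smith form over ℤ[t].

The hypothesis on atoms in Theorem B cannot be replaced by irreducibility, as the lattices constructed for Theorem A(3) show. The classification without that hypothesis remains open.

## 2. The geometry of covers

Write |x| for the rank of x, and u(x), d(x) for its numbers of upper and lower covers. Call x a *singleton* if d(x) = 1. Differential lattices are modular, and a graded modular lattice with 0 and finite ranks is r-differential exactly when u = d + r [S].

We use the standard theory of complemented modular lattices [Bi]. In a modular lattice, let x⁺ be the join of the upper covers of x, and x⁻ the meet of its lower covers, with 0⁻ = 0. For x ≤ y, the interval [x,y] is complemented if and only if y ≤ x⁺, and if and only if y⁻ ≤ x. Since [x, x∨y] ≅ [x∧y, y], for all x and y we have

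$$y\le x^+\iff y^-\le x.\tag{1}$$

In particular, both maps are monotone.

The set Σ(x) of upper covers of x is a projective geometry, possibly reducible, with subspace lattice [x,x⁺]. The *top* of a line is the join of its points. A line is *thin* if it has two points and *thick* otherwise.

The geometry splits into *components*, each a single point or of some type (m,q). Lines between different components are thin, and we write ⊕ for such a decomposition. We will often use the following fact.

> **Growth principle.** If a subspace of type (m,q) is not a whole component, its component has at least q^m further points. For a line with at least r ≥ 3 points, this is more than r further points.

For w ≤ x ≤ w⁺, put Σ_w(x) = {y ∈ Σ(x) : y ≤ w⁺}. This subspace of Σ(x) is the quotient geometry Σ(w)/x. If w ⋖ x, its points are the tops of the lines through x in Σ(w). The component K containing x contributes K/x, and each other component K′ contributes an isomorphic copy x∨K′. By (1),

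$$\Sigma_w(x)\cap\Sigma_{w'}(x)=\Sigma_{w\wedge w'}(x).\tag{2}$$

A point of Σ(t) is a singleton exactly when it lies in no Σ_w(t) with w ⋖ t. Call a line of Σ(t) *old* if it lies in such a subspace, and *new* otherwise. A line with top y is new exactly when y⁻ = t, that is, when its points are all the lower covers of y.

## 3. The constructions

**Lemma 1.** Let A₁, A₂, … be graded modular lattices with 0, and let Q₁, Q₂, … be lattices with 0. Suppose α_i : A_{i+1} → Q_i preserves joins and 0, and β_i : A_i → Q_i preserves meets. The eventually zero sequences satisfying α_i(X_{i+1}) ≤ β_i(X_i) for all i form a modular lattice. Its covers raise one entry by a cover.

*Proof.* For two such sequences,

$$\alpha_i(X_{i+1}\vee X'_{i+1})\le\beta_i(X_i)\vee\beta_i(X'_i)\le\beta_i(X_i\vee X'_i).$$

Meets are dual, so we have a sublattice of the product. If X < X′, let i be the first index where they differ, and raise X_i to an upper cover below or equal to X′_i. All constraints still hold. ∎

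We call the entries of a sequence its *rows*.

### 3.1. The lattice W(r)

Let T be a locally finite tree with root o and no vertex of degree less than 2. Let δ(v) be the depth of v. Order the pairs (v,h) with h ≡ δ(v) mod 2 by

$$(v,h)\le(v',h')\iff \operatorname{dist}(v,v')\le h'-h.$$

This is a modular lattice graded by h [H, Example 3.2]. Let C(T) be the filter above (o,0). The upper covers of (v,h) are the pairs (v′,h+1) with v′ adjacent to v. They form one line, with top (v,h+2).

Define f = (h−δ(v))/2 and g = (h+δ(v))/2. Then f(X) ≥ j if and only if X ≥ (o,2j), and g(X) ≤ j if and only if X ≤ (o,2j). So f preserves meets and g preserves joins.

Write C_r for C(T) when every vertex has r children. Its moves are as follows.

- Going up, a *push* moves to a child and raises g. There are r pushes.
- Going up, the *pop* moves to the parent and raises f. It exists if v ≠ o.
- Going down, we may move to the parent and lower g, if v ≠ o.
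- Going down, we may move to a child and lower f, in r ways, if f > 0.

For a sequence X_i = (v_i,h_i), write f_i = f(X_i) and g_i = g(X_i). Define

$$W(r)=\{(X_1,X_2,\dots): X_i\in C_r\text{ eventually }0,\quad g_{i+1}\le f_i\}.$$

*Proof of Theorem A(1).* Lemma 1 shows that W(r) is modular. Let a = #{i : v_i ≠ o} and b = #{i : g_{i+1} < f_i}. An element has a pops and r(1+b) pushes. It has a lower covers that lower some g_i, and rb that lower some f_i. Hence u − d = r.

The sequence (g₁,f₁,g₂,f₂,…) is a partition of the rank. Each partition arises from r^{Σ(g_i−f_i)} elements, and the exponent is its number of columns of odd length. This gives the generating function. Rank 4 has r⁴+2r²+2 elements, whereas rank 4 of Z(r) has r⁴+3r²+1.

Put ℓ = (o,2), and let e be an atom of C_r. Then (ℓ,e,0,…) is a singleton above every atom. In a direct product every singleton lies in one factor, so W(r) is irreducible. ∎

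For example, the ranks of W(2) have sizes 1, 2, 5, 12, 26, 56, ….

### 3.2. The lattice Y[B]

**Lemma 2.** Every interval of a cone has equally many atoms and coatoms.

*Proof.* The map X ↦ X⁺ preserves meets by (1), and it raises rank by m. It is therefore injective and preserves covers. Since u is constant, it maps Σ(X) onto Σ(X⁺). So it is a lattice isomorphism onto the filter above 0⁺. By (1), (Z⁻)⁺ = Z∨0⁺.

For X ≤ Z we get (X∨Z⁻)⁺ = X⁺∨Z, and hence

$$|X\vee Z^-|=|X^+\vee Z|-m=|X|+|Z|-|X^+\wedge Z|.$$

Thus the complemented intervals [X, X⁺∧Z] and [X∨Z⁻, Z] have the same length j. The atoms of [X,Z] are those of the first interval, and its coatoms are those of the second. Both number [j]. ∎

*Proof of Theorem A(2).* Lemma 1 gives modularity. The first row can be raised in [m] ways. The ways to raise row i+1 are the atoms of [X_{i+1},X_i], and the ways to lower row i are its coatoms. Lemma 2 gives u − d = [m]. The atoms form a single component, so Y[B] is irreducible.

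The Möbius function μ(X,Z) of B vanishes unless Z ≤ X⁺. The characteristic polynomial of a projective geometry therefore gives

$$\sum_{Z\ge X}\mu(X,Z)t^{|Z|-|X|}=\prod_{j=0}^{m-1}(1-q^jt)=:\chi(t)$$

for every X. By Möbius inversion, Σ_{Z≥X} t^{|Z|−|X|} = 1/χ(t). Choose the rows from last to first, and note that Σ|X_i| = Σ i(|X_i|−|X_{i+1}|). The generating function is ∏_i 1/χ(tⁱ). ∎

**Remark (buildings).** The direct limit of a cone under X ↦ X⁺ is a *uniform modular lattice*, meaning that this map is an automorphism, and the cone is a principal filter in it. Hirai [H] proved that uniform modular lattices are equivalent to affine buildings of type A. Conversely, every regular tree of finite degree at least 3 gives a cone, as does every thick locally finite building of type Ã_{m−1} with m ≥ 3. Theorem B therefore says that a projective plane or space on the atoms forces an entire affine building. The proofs below do not use this remark.

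### 3.3. Infinitely many lattices

*Proof of Theorem A(3).* Put q = r−1, and let B = C(T) for the r-regular tree T. This is a cone of type (2,q). Fix a ray o = o₀, o₁, … in T and define

$$\gamma(v,h)=\tfrac12\Big(h+\lim_{n\to\infty}\big(\operatorname{dist}(v,o_n)-n\big)\Big).$$

We have γ(X) ≤ j exactly when X ≤ (o_n,n+2j) for large n. So γ preserves joins. One upper cover of each element preserves γ, and the other q raise it by 1.

For k ≥ 1, let L_k consist of the tuples (X₁,…,X_k; λ) with X_i ∈ C_q and λ ∈ Y[B], subject to

$$g_{i+1}\le f_i\quad(i<k),\qquad \gamma(\lambda_1)\le f_k.$$

It is modular by Lemma 1. Let ε = 1 if γ(λ₁) = f_k, and ε = 0 otherwise. Moves in λ contribute r − qε to u − d. Counting as for W(q), moves in the X_i contribute qε. So L_k is r-differential.

The atoms are q atoms in X₁ and one atom e in λ. Put t = (ℓ,…,ℓ; 0). Its r upper covers in λ form a thick line, consisting of t∨e and q singletons. These singletons lie above all atoms other than e. In a product decomposition, all those atoms would lie in one factor, and the thick line would put e in the same factor. So L_k is irreducible.

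In ranks at most 2k we have γ(λ₁) = 0, so all rows of λ lie in the chain {(o_n,n)}. Thus L_k agrees with W(q) × Y through rank 2k. If infinitely many L_k were isomorphic, König's lemma would make them isomorphic to W(q) × Y. This contradicts irreducibility. ∎

## 4. Local inequalities

From now on L is an r-differential lattice with r ≥ 3. For t ⋖ x define

$$c(t,x)=|\Sigma(x)\setminus\Sigma_t(x)|,\qquad \kappa(t,x)=u(t)-|\Sigma_t(x)|.$$

Then κ = 1 if x is a component by itself, and κ = q^{m−1} if its component has type (m,q). If κ ≥ 2, the component has at least κ+1 points, with equality only for a line. Since u − d is constant,

$$c(t,x)=d(x)-d(t)+\kappa(t,x).\tag{3}$$

Let x₁,…,x_k be a line of Σ(t) with top y, and put n_i = |Σ_{x_i}(y) ∖ Σ_t(y)|. The sets being counted are disjoint by (2), so

$$\sum_i n_i\le u(y)-|\Sigma_t(y)|.\tag{4}$$

For a new line in a component of type (m,q), this reads

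$$\sum_i n_i\le q+1-d(t)+(q+1)q^{m-2}.\tag{5}$$

The number n_i counts the lines of Σ(x_i) joining y to the c(t,x_i) points outside Σ_t(x_i). In particular, n_i > 0 whenever c(t,x_i) > 0.

Suppose the line lies in a component K of type (m,q) with m ≥ 3. Let s_i be the number of those outside points that lie in the component of y. That component contains K/x_i, so its lines have q+1 points. Hence

$$n_i=c(t,x_i)-s_i+s_i/q,\qquad s_i\in\{0,\ q^{m-1},\ q^{m-1}+q^m,\dots\}.\tag{6}$$

In particular, n_i ≥ min(c(t,x_i), q^{m−2}).

**Lemma 3.** Suppose the line is new and all c(t,x_i) are positive. Then κ(x_i,y) ≥ d(x_i)−1 for each i.

*Proof.* We have c(x_i,y) ≥ Σ_{j≠i} n_j ≥ k−1 = d(y)−1. Apply (3). ∎

Call t *linear* if Σ(t) is a single line. For t ⋖ x, this is equivalent to |Σ_t(x)| = 1.

**Lemma 4.** Suppose every element ≤ w is linear, and every upper cover of w is linear or a singleton. Then either w⁺ is linear, or w = 0 and Σ(w⁺) is the direct sum of two lines with r points each.

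*Proof.* Put A = w⁺. The line Σ(w) is new, so k := d(A) = d(w)+r. The subspaces Σ_t(A), for t ∈ Σ(w), are nonempty. They are pairwise disjoint because Σ_w(A) is empty. Each y ∈ Σ_t(A) has y⁻ = t, so it is the top of a new line of Σ(t).

By (3), c(t,x) > 0 whenever t is linear or a singleton. Lemma 3 therefore gives κ(A,y) ≥ k−1 for every nonsingleton y ∈ Σ(A). For singletons the same bound follows from (3) and c ≥ 0.

So every component of Σ(A) has at least k points, and there are k+r ≤ 2k points in all. Either k = r and there are two components, both lines with r points, or Σ(A) has some type (m,q). It remains to exclude m ≥ 3.

Assume m ≥ 3 and put θ = q^{m−1}+1−k ≥ 0. Then

$$r=[m-1]-1+\theta,\qquad c(A,x)=d(x)-1+\theta.$$

Let G = {t⁺ : t ∈ Σ(w) is linear} ⊆ Σ(A). A nonlinear t has |Σ_t(A)| ≥ q+1, so |G| ≥ k − r/q > 1. Each x ∈ G has d(x) ≥ r+1, and hence c(A,x) ≥ r ≥ q^{m−2}.

A line through two points of G is new. By (5) and (6),

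$$2q^{m-2}+(q-1)\min(\theta,q^{m-2})\le\sum_i n_i\le q+\theta+q^{m-2}.\tag{7}$$

If θ ≥ q^{m−2}, this gives k ≤ q+1, contradicting 2k ≥ [m] > 2(q+1). So θ < q^{m−2}, and (7) gives q^{m−2}+(q−2)θ ≤ q. Thus m = 3, (q−2)θ = 0, and equality holds throughout (7). In particular, no three points of G are collinear, and n_i = q at both points of G on the line.

If θ = 0, then q = r ≥ 3 and |G| ≥ q². But a set with no three collinear points in a plane of order q has at most q+2 points.

Otherwise q = 2, θ = 1, r = 3 and k = 4. Then w ≠ 0, so w has a nonsingleton upper cover t, which is linear. We get c(A,t⁺) = d(t⁺) = u(t) ≥ 5. Now (6) gives n_i > 2 at t⁺, a contradiction. ∎

## 5. Proof of Theorem B

By hypothesis, Σ(0) has some type (m,q), with r = [m].

### 5.1. Three possible beginnings when m = 2

Let m = 2 and ℓ = 0⁺. Atoms are singletons, so Lemma 4 applies to w = 0.

**Suppose ℓ is linear.** We show by induction on rank that every element t is linear.

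If d(t) ≥ 2, then t = w⁺ with |w| = |t|−2. Either t = ℓ, or Lemma 4 shows that t is linear.

Having treated these elements, let t ⋗ w be a singleton of the same rank. Then w⁺ is linear, by assumption if w = 0 and by Lemma 4 otherwise. Its nonempty proper subspace Σ_t(w⁺) is a point, so t is linear.

Consequently the nonsingletons other than 0 are the elements w⁺, each covering exactly Σ(w), and each element has r singleton covers. This is the reflection construction, so L ≅ Z(r).

**Suppose Σ(ℓ) = I ⊕ I′**, where both lines have r points. For each atom a, the lines through ℓ partition the other r points of Σ(a). Hence

$$\sum_{x\in\Sigma_a(\ell)}(d(x)-1)=r.\tag{8}$$

It follows that Σ_{x∈Σ(ℓ)} d(x) = r²+2r. Also, c(ℓ,x) = d(x)−1 ≤ r by (3).

We claim that d(x)+d(x′) ≤ r+2 for x ∈ I and x′ ∈ I′. If the line {x,x′} is old, this follows from (8). Suppose it is new, with top y. By the growth principle, x∨I′ is a component of Σ(x). So the term belonging to x in (4) is d(x)−1, and likewise for x′. Since u(y) = r+2 and |Σ_ℓ(y)| = 2, the claim follows.

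Summing over all r² pairs shows that equality always holds. So d has constant values α on I and β on I′, with α+β = r+2. We may assume α ≥ β.

If β = 1, we are in the following case.

> **Case W.** Every atom is linear, and I′ is the set of singleton covers of ℓ.

Suppose β ≥ 2. The subspace Σ_a(ℓ) meets I and I′ in i and i′ points, with i, i′ ∈ {0,1,r}. By (8), i(α−1)+i′(β−1) = r. So (i,i′) is (1,1) or (0,r). The second possibility would force i′ = 0 for every other atom, which is impossible.

Hence exactly two lines of Σ(a) pass through ℓ. At most one of them is thick, since two intersecting thick lines span a plane. So β = 2, and we are in the following case.

> **Case Y.** For each atom a, Σ(a) is the direct sum of a point and an r-point line through ℓ. The tops of these lines form I.

### 5.2. Comparing two lattices

**Lemma 5.** Let L and M be r-differential lattices identified through rank n+1, and let t have rank n.

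(a) The subspaces Σ_w(t) with w ⋖ t, and the old lines of Σ(t), are the same in L and M.

(b) If all lines of Σ(t) agree for every t of rank n, the identification extends to rank n+2. The singleton covers of each element of rank n+1 may be matched arbitrarily.

(c) Suppose every L-line of Σ(t) lies in an M-line. If an M-line K is not an L-line, then c_L(t,x) < c_M(t,x) for all x ∈ K.

(d) Suppose an M-component K lies in some Σ_w(t) and meets every Σ_w(t). Then all further points in its L-component are singletons.

*Proof.* (a) For |w| = n−1, the geometry Σ(w) is visible through rank n+1. It determines the quotient Σ_w(t).

(b) An element y of rank n+2 with d(y) ≥ 2 is determined by its set of lower covers. For |v| ≤ n, each subspace of Σ(v) of rank n+2−|v| gives a set of elements of rank n+1, namely the joins of its hyperplanes. The sets of lower covers are exactly the maximal sets obtained in this way, as one sees by taking v = y⁻. So they agree. The number of singleton covers is then fixed by u = d+r.

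(c) There are more L-lines than M-lines through x.

(d) A nonsingleton outside K is joined to K by an old thin line. ∎

Call three points of Σ(t) a *free triple* if no Σ_w(t) contains two of them. Any three points of a new line, in either lattice, form a free triple.

### 5.3. Case W gives W(r)

Put M = W(r). The geometries at 0, at the atoms, and at ℓ agree with those of L. Suppose L and M are identified through rank n+1, with n ≥ 2, and let t ≠ ℓ have rank n. We show that the lines of Σ(t) agree.

In M we have Σ(t) = ⊕K_i, where K_i consists of the covers that raise row i. Call row i *open* if i = 1 or g_i < f_{i−1}. For an open row, K_i is a line. Otherwise K_i contains at most the pop.

If w ⋖ t lowers row j, then Σ_w(t) contains:

- every K_i with i ≠ j, j+1, and the pop of K_{j+1} if there is one;
- all of K_{j+1} and the pop of K_j, if g_j was lowered;
- a point of K₁, if j = 1.

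**Suppose X₂ ≠ 0.** The line K₁ is old and meets every Σ_w(t). A singleton cover of t must be a push in the first row with f_i = 0, so there are at most r of them. By Lemma 5(d) and the growth principle, K₁ is a component in L.

If there is no free triple outside K₁, all new lines are thin in both lattices, and we are done. Otherwise let such a triple lie in rows i₁ ≤ i ≤ i₃. By the list above, every lower cover of t lowers row i−1 or row i.

A pop in row j implies a lower cover in row j. A push in row j ≥ 2 implies a lower cover in row j−1. So the only possible points outside K₁ are the pop in row i−1, the points of K_i, and the pushes in row i+1.

If v_{i−1} ≠ o, lowering g_{i−1} gives a subspace containing all these points, which is impossible. So v_{i−1} = o. Then K_i contains at least two points of the triple, and row i is open.

Lowering f_{i−1} gives a subspace containing K_{i+1} and any pop of K_i. If K_{i+1} is nonempty, it is therefore an old line, and any further points of its L-component are among the r pushes of K_i. By the growth principle there are none.

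It remains to show that K_i is an L-line. If g_i+1 < f_{i−1}, it is old. Otherwise a push x ∈ K_i closes row i, and every upper cover of x in M lies in Σ_t(x). Thus c_M(t,x) = 0, and Lemma 5(c) shows that K_i is an L-line.

**Suppose X₂ = 0 and f₁ ≥ 1.** Here Σ(t) = K₁ ⊕ K₂ in M, with |K₁| = d(t) ≤ r+1 and |K₂| = r. Since t ≠ ℓ, some lower cover w has f₁ ≥ 1. Its subspace contains K₂ and a point of K₁. By the growth principle, K₂ is a component in L.

Each y ∈ K₁ is the top of the first-row line at a lower cover of t. That line is new, and all its values of c are positive. Both facts are visible through rank n+1. Lemma 3 gives κ_L(t,y) ≥ |K₁|−1, so K₁ is an L-line.

**Suppose X₂ = 0 and f₁ = 0.** The unique lower cover w of t is linear. Its upper covers are r pushes, including t, and one pop t′. We have u(w⁺) = 2r+1.

The geometry at t′ has already been identified, so |Σ_{t′}(w⁺)| = r+1. The subspaces Σ_x(w⁺), for x ∈ Σ(w), are disjoint and nonempty. So the other r subspaces are points. Thus t is linear in L, as it is in M.

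By Lemma 5(b) and induction, L ≅ W(r).

### 5.4. Finding the cone

Now assume either m ≥ 3, or m = 2 and Case Y holds. We construct an order ideal B of L, rank by rank. For each X ∈ B we find a component K(X) of Σ(X), of type (m,q), with these properties:

- If w ⋖ X, then w ∈ B, X ∈ K(w), and K(w)/X ⊆ K(X).
- If d(X) ≥ 2, then K(X) is the union of the subspaces K(w)/X. In particular it contains no singleton.
- If d(X) ≥ 2 and m = 2, then N(X) := Σ(X) ∖ K(X) is a line with r points.

Start with K(0) = Σ(0). Let rank n of B be the union of the K(w) with w ∈ B of rank n−1.

Suppose X ∈ K(w) has another lower cover w′, and put v = w∧w′. The component K(w) meets Σ_v(w) exactly in K(v)/w. So the line through w and w′ lies in K(v). Hence w′ ∈ B and X ∈ K(v)/w′ ⊆ K(w′).

Thus B remains an order ideal, and X is the join of a subspace of K(X⁻). In particular d(X) ≤ r and u(X) ≤ 2r. We now construct K(X), treating nonsingletons first.

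**(i) d(X) ≥ 2 and m ≥ 3.** The subspaces K(w)/X have type (m−1,q). By (2), any two of them meet in K(w∧w′)/X, which has rank m−2 ≥ 1. So they lie in one component of rank at least m. Its rank is exactly m, because [m+1] > 2r. Call it K(X).

A line with top X gives q+1 distinct hyperplanes K(w)/X through a common subspace of codimension 2. These cover K(X).

**(ii) d(X) ≥ 2 and m = 2.** Here X is the top of K(v), where v = X⁻, and d(X) = r. If v = 0, take K(X) = I.

Otherwise let y_w be the top of K(w), for w ∈ K(v). We have Σ_v(X) ⊆ X∨N(w), so y_w ∉ Σ_v(X). Thus the r points y_w are distinct, and the lines K(w) are new.

Each X′ ∈ K(w) has c(w,X′) > 0 by (3), since either d(w) = 1 or d(w) = d(X′) = r. Lemma 3 gives κ(X,y_w) ≥ r−1.

Since v ≠ 0, some w₀ ∈ K(v) is not a singleton. Then X∨N(w₀) is an r-point line, joined to y_{w₀} by thin lines. As u(X) = 2r, the geometry Σ(X) is the direct sum of this line and a second r-point line. By (2), the first line contains none of the y_w. So they form the second line, which we take as K(X).

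**(iii) X is an atom.** For m = 2, use Case Y. For m ≥ 3, take a line of Σ(0) through X. Each of its points has c = q^{m−1}+1. By (6), n_i ≥ q^{m−2}+1, with equality only if s_i = q^{m−1}. Inequality (5) forces equality. So the component containing K(0)/X has type (m,q).

**(iv) X is a singleton covering w ≠ 0.** Since K(w) contains a singleton, w has a unique lower cover v. Take a line of K(w) through X, with top y. It is new. It consists of q singletons and one point X₀ ∈ K(v)/w, for which d(X₀) = q+1.

We have already constructed K(X₀), and it contains y. So the term of X₀ in (5) is

$$(r+q+1-q^{m-1})-\big(r+1-(q+1)q^{m-2}\big)=q+q^{m-2}.$$

The other q terms therefore sum to at most q^{m−1}. Each singleton has c = q^{m−1}, so its term is at least q^{m−2}. Equality follows.

For m ≥ 3, formula (6) now shows that the component containing K(w)/X has type (m,q). For m = 2, the q points outside Σ_w(X) form a line with y. This line is a component, since Σ(X) has only one other point.

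This completes the construction. The join of two upper covers in B of an element of B lies in B. For X, X′ ∈ B, take saturated chains from X∧X′ to X and to X′. Their pairwise joins form a grid of covering squares, so X∨X′ ∈ B. Thus B is a cone of type (m,q).

### 5.5. Identifying L with Y[B]

Put M = Y[B]. Suppose L and M are identified through rank n+1, with (X,0,…) corresponding to X ∈ B. This holds for n = 0. Let t = (X₁,X₂,…) have rank n.

In M we have Σ(t) = ⊕K_i. Here K₁ = K(X₁), and K_i for i ≥ 2 is the set of atoms of [X_i,X_{i−1}]. Suppose w lowers X_j to Z. Then Σ_w(t) contains every K_i with i ≠ j, j+1, and the points of K_{j+1} that are ≤ Z. It always meets K₁.

First, K₁ is a component in L, with the same lines. If X₂ = 0, this holds by construction. Otherwise Lemma 5(d) applies. All nonzero rows of a singleton of M are equal, so at most one singleton cover of t lies outside K₁. The growth principle gives the assertion.

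If there is no free triple outside K₁, all lines agree. Otherwise let such a triple lie in rows i₁ ≤ i ≤ i₃. Every j with X_j > X_{j+1} must be i−1 or i. Hence

$$t=(\underbrace{X,\dots,X}_{i-1},X',0,\dots),\qquad X>X',\quad i\ge2.$$

At least two points of the triple lie in K_i. Each coatom Z of [X′,X] gives a subspace containing K_{i+1} and the atoms of [X′,X] below Z. Freeness therefore forces all three points into K_i, and forces [X′,X] to have length 2.

So K_i is a new M-line, and every L-line lies in an M-line. By Lemma 5(c), it suffices to find x ∈ K_i with c_L(t,x) ≥ c_M(t,x).

Let x = (X,…,X,Z,0,…), where X′ ⋖ Z ⋖ X. Its upper covers outside Σ_t(x) raise row i+1, so

$$c_M(t,x)=\#\{\text{atoms }a\text{ of }B: a\le Z,\ a\not\le X'\}.$$

Since K_i is new, X has exactly q+1 lower covers in B. By Lemma 2, exactly q+1 atoms lie below X. Each of them that is not below X′ lies below exactly one of the q+1 elements Z. So if X′ ≠ 0, some x has c_M(t,x) = 0.

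If X′ = 0, then Z is an atom a and c_M(t,x) = 1. Let z have i+1 rows equal to a. Its rank is i+1 ≤ 2i−1 = n+1, so it is also an element of L. The interval [t∧z, z] is a three-element chain. By modularity in L, so is [t, t∨z], and its middle element is x. Hence c_L(t,x) ≥ 1.

All lines therefore agree. Lemma 5(b) extends the identification, and we match singletons so that (X,0,…) still corresponds to X. By induction, L ≅ Y[B].

The construction of §5.4 is intrinsic, and in Y[B] it recovers the one-row elements. So L determines B.

A cone of type (2,r−1) is unique, because its ranks are built by adding the top of each line and then adding singletons until u = r. Finally, Z(r), W(r) and Y[B] are distinguished by their geometries at the atoms and at 0⁺. This proves Theorem B. ∎

## 6. Proof of Theorem C

As in [SZ], we specify an element by its set of lower covers, called its *block*.

Take atoms 1,…,8. Rank 2 consists of the 28 pairs {i,j} and two singletons i′, i″ over each atom i. So rank 2 has 44 elements, and each atom has 9 upper covers.

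For each i ≤ 7, call the six covers {i,j} with j ≤ 7 *ordinary*, and the three covers i′, i″, {i,8} *special*. Choose three disjoint perfect matchings of the ordinary covers, one for each special cover. Form 16 blocks:

- the 15 pairs of ordinary covers, where each pair in a chosen matching is enlarged by the corresponding special cover;
- the triple of special covers.

For i = 8, use one block containing all nine covers.

Two elements of rank 2 now lie in exactly one block if they cover a common atom, and in none otherwise. Each pair {i,j} with i,j ≤ 7 lies in 5+5 = 10 = d+8 blocks. Every other element lies in at most five blocks, and we give it singleton covers until u = d+8.

This is a partial 8-differential poset of rank 3. Extend it by Wagner's construction [MR, §4.1]. Write p_n for its rank sizes, so that p₃ ≥ 113.

Let v be the sum of the pairs {i,j} with i,j ≤ 7. Every block contains zero or two of them, so U₂v ≡ 0 mod 2. On rank 3 we have DU = U₂D₃+8I. Hence DU has rank at most 43 modulo 2.

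Over ℚ, the symmetric matrix DU on rank 3 has eigenvalues 8, 16, 24, 32, with multiplicities p₃−44, 36, 7, 1 [S, §4]. The first multiplicity is the largest. So exactly 44 invariant factors of DU+tI over ℚ[t] are constant.

Suppose a Smith form over ℤ[t] existed. Since the determinant is monic, its 44 constant entries would be ±1. Setting t = 0 would show that DU has rank at least 44 modulo 2, a contradiction. ∎

The vector v also shows that the cokernel of U₂ has 2-torsion, so Conjecture 2.4 of [MR] fails as well.
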